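\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Non-isotopic symplectic forms on ruled surfaces]{A parity argument for non-isotopic symplectic forms on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin and Wu that every class of positive square on an irrational ruled surface contains infinitely many isotopy classes of symplectic forms. The Dax invariant of closed surfaces is replaced by a mod $2$ count of crossings, which for an explicit loop of curves consists of a single point.
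\end{abstract}

\maketitle

\section{Introduction}

By Moser's theorem, two symplectic forms on a closed manifold that are joined by a path of cohomologous symplectic forms differ by a diffeomorphism isotopic to the identity. Whether such a path must exist is one of the uniqueness problems surveyed by Salamon \cite{Sal}. For a closed oriented $4$-manifold $X$ and $a\in H^2(X;\RR)$, write $\cS_a$ for the space of symplectic forms representing $a$.

\begin{question}\label{question}
Can $\cS_a$ have more than one component?
\end{question}

In dimension six, examples go back to McDuff \cite{McEx}. In dimension four, Question \ref{question} was answered by Lin and Wu \cite{LW}, whose argument also appears in their paper with Xie and Zhang \cite{LWXZ}. Lou and Zhang \cite{LZ} have since found examples on $T^4$ by another method. This note gives a simpler proof of the Lin--Wu theorem.

\begin{theorem}[Lin--Wu]\label{thm: main}
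Let $p:X\to\Sigma$ be an oriented $S^2$-bundle over a closed oriented surface of genus $g(\Sigma)>0$. If $a\in H^2(X;\RR)$ satisfies $a^2>0$, then $\cS_a$ has infinitely many connected components.
\end{theorem}

\begin{remark}
As in \cite{LW}, the forms we construct are all diffeomorphic, and they lie in infinitely many components even of the space of all symplectic forms. The proof below gives this directly, because Proposition \ref{prop: rulings} allows the cohomology class to vary.
\end{remark}

The proof in \cite{LW,LWXZ} pulls back a standard form by barbell diffeomorphisms, and distinguishes the images of a section by a Dax invariant for closed surfaces. Most of the work lies in that invariant. It rests on Dax's theorem \cite{Dax} and on Gabai's computation for self-referential disks \cite{Gab}. One must also show that it does not depend on how the $1$-handles of the surface are put in standard position \cite[\S\S3--4]{LWXZ}. The twisted bundle is treated by passing to a double cover. Later, You \cite{You} constructed the invariant for the twisted bundle along the same lines, and Cha \cite{Cha} gave a homological construction of the Dax invariants of arcs and disks.

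We keep the strategy of \cite{LW}: pull back a standard form, and compare rulings by means of holomorphic spheres. The topological argument is different. To a ruling we attach a finite number, its \emph{width}, which measures on a covering space how far it is from $p$. We then construct diffeomorphisms $f_n$ such that every ruling isotopic to $p\circ f_n$ has width at least $n$. The reason is that $f_n$ takes a family of straight lines to a family in which some line doubles back over a parameter interval of length at least $n$, and by parity no isotopy can undo this. This part uses only mod $2$ intersection numbers, isotopy extension and the geometry of the hyperbolic plane. Both bundles are treated at once, and the classification of symplectic forms on $X$ \cite{LM} is not needed. We do not recover the classification of embedded surfaces in \cite{LWXZ}.

Several ingredients have precedents. Diffeomorphisms obtained by pushing a circle around a loop were studied by Budney--Gabai \cite{BG} and, on $S^1\times S^2\times I$, by Fern\'andez--Gay--Hartman--Kosanovi\'c \cite{FGHK}. Our count is modelled on the invariant $W_2$ of loops of circles in $S^1\times S^3$ \cite[\S2]{BG}, which goes back to Dax. The rectangle in Lemma \ref{lem: model} is a version of Cerf's half-disk trick, as used in \cite{BG,KT}. What we add is that the count, restricted to distant pairs in reversed order, can be made directly on a cover of the closed manifold $X$, where it bounds the width from below.

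\section{Some isotopy results for rulings and curves}

Let $p:X\to\Sigma$ be as in Theorem \ref{thm: main}. Since $\Diff^+(S^2)\simeq SO(3)$ \cite{Sma}, there are two such bundles over $\Sigma$, distinguished by $w_2$. Both have sections. The classes $F$ of a fiber and $S$ of a section form a basis of $H_2(X)$, and a fiber generates $\pi_2(X)$ because $\Sigma$ is aspherical. A \emph{ruling} is any smooth $S^2$-bundle projection $q:X\to\Sigma$. We write $\Diff_0(X)$ for the identity component of $\Diff(X)$.

\begin{lemma}\label{lem: form}
If $a^2>0$, some $\omega\in\cS_a$ is nondegenerate on the fibers of $p$.
\end{lemma}

\begin{proof}
Both bundles have flat $SO(3)$-structures. For the twisted one, send the first pair of standard generators of $\pi_1(\Sigma)$ to half-turns about perpendicular axes, and the other generators to $1$. The lifts of the half-turns to $SU(2)$ have commutator $-1$, so $w_2\neq0$.

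The area form of $S^2$ therefore defines a closed form $\eta$ on $X$ with $\eta\wedge\eta=0$. If $\sigma$ is an area form on $\Sigma$, then $[\eta]$ and $[p^*\sigma]$ span $H^2(X;\RR)$, so $a$ is represented by some $\omega=\lambda\eta+\lambda'p^*\sigma$. Its square is $2\lambda\lambda'$ times the volume form $\eta\wedge p^*\sigma$, and $a^2>0$ forces $\lambda\lambda'\ne0$.
\end{proof}

We use three standard facts about holomorphic spheres in a closed $4$-manifold. Here $J_s$ is a smooth path of almost complex structures, tamed by a smooth path of symplectic forms.
\begin{itemize}
\item[(J1)] A sequence of $J_{s_i}$-spheres in a fixed nonzero class, with $s_i\to s$, has a subsequence converging smoothly after reparametrization, unless that class is a sum of two or more classes of nonconstant $J_s$-spheres (\cite{Gro}, \cite[Chapter 5]{MS}).
\item[(J2)] A simple $J_s$-sphere $C$ is embedded if and only if $c_1(C)=C\cdot C+2$. Two distinct simple $J_s$-spheres with intersection number zero are disjoint \cite[\S2.6]{MS}.
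\item[(J3)] An embedded $J_s$-sphere $C$ of square zero is Fredholm regular. Near $C$, the unparametrized $J_s$-spheres form a surface whose nonzero tangent vectors at $C$ are nowhere vanishing normal fields (\cite{HLS}, \cite[Chapter 2]{Wen}).
\end{itemize}
The next proposition is essentially due to McDuff; see \cite{McRuled} and \cite[\S2.1]{McACS}.

\begin{proposition}\label{prop: rulings}
Let $\{\Omega_s\}_{0\le s\le1}$ be a smooth path of symplectic forms on $X$. Let $q_0,q_1$ be rulings that are homotopic as maps, such that the fibers of $q_i$ are $\Omega_i$-symplectic. Then $q_0=q_1\circ\psi$ for some $\psi\in\Diff_0(X)$.
\end{proposition}

\begin{proof}
Choose $\Omega_s$-compatible structures $J_s$ so that the fibers of $q_i$ are $J_i$-holomorphic for $i=0,1$. These fibers generate $\pi_2(X)$, so their classes are $\pm F$. Fix the sign of $F$ so that $\Omega_0(F)>0$; then $c_1(F)=2$. Let $\cM$ be the space of pairs $(s,C)$, where $C$ is an unparametrized $J_s$-sphere in class $F$.

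A nonconstant $J_s$-sphere has class $kF$ with $k\,\Omega_s(F)>0$. Hence the spheres in $\cM$ are simple, and $\cM$ is compact by (J1). By (J2) they are embedded, so by (J3) $\cM$ is a $3$-manifold that submerses onto $[0,1]$. Consider the $S^2$-bundle $\cU=\{(s,C,x):x\in C\}$ over $\cM$ and the map
\[
\cU\to[0,1]\times X,\qquad (s,C,x)\mapsto(s,x).
\]
It is injective by (J2) and a local diffeomorphism by (J3). As $\cU$ is compact and nonempty, it is a diffeomorphism. In particular $\Omega_1(F)>0$, so for both $i=0$ and $i=1$ the $J_i$-spheres in class $F$ are exactly the fibers of $q_i$.

Lift $\partial_s$ to a vector field on $\cM$, and lift that to $\cU\cong[0,1]\times X$. The flow gives $\psi'\in\Diff_0(X)$ with $q_1\circ\psi'=\phi\circ q_0$ for some $\phi\in\Diff(\Sigma)$. Composing with a section of $q_0$ shows that $\phi$ is homotopic to the identity. Homotopic diffeomorphisms of $\Sigma$ are isotopic \cite[\S1.4]{FM}. Lifting an isotopy by a connection, we get $\chi\in\Diff_0(X)$ with $q_0\circ\chi=\phi^{-1}\circ q_0$. Take $\psi=\psi'\circ\chi$.
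\end{proof}

We now turn to curves. Fix an integer $n\ge4$, a $3$-manifold $M$ without boundary, and a diffeomorphism $\mu$ of $M$. (Only the twisted bundle over $T^2$ will need $\mu\ne\id$.) A \emph{periodic line} is a smooth injective map $c=(h,\gamma):\RR\to\RR\times M$ with
\[
h(x+1)=h(x)+1,\qquad \gamma(x+1)=\mu(\gamma(x)).
\]
A \emph{reversal} of $c$ is a pair $(x,y)$, taken modulo $(x,y)\sim(x+1,y+1)$, such that
\begin{equation}\label{eq: reversal}
y\ge x+n,\qquad h(y)\le h(x),\qquad \gamma(x)=\gamma(y).
\end{equation}
\emph{Both inequalities are automatically strict.} Indeed, $y=x+n$ would give $h(y)=h(x)+n$, and $h(y)=h(x)$ would contradict the injectivity of $c$. Note also that a reversal satisfies
\begin{equation}\label{eq: lag}
n\le y-x\le\big(h(x)-x\big)-\big(h(y)-y\big).
\end{equation}

Let $\{c_b\}_{b\in B}$ be a smooth family of periodic lines, where $B$ is a compact manifold, possibly with corners. The set
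\[
U=\{(b,x,y): y>x+n,\ h_b(y)<h_b(x)\}/\!\sim
\]
is open in $B\times(\RR^2/\!\sim)$, so it is a manifold whose boundary lies over $\partial B$. The formula
\[
G(b,x,y)=(\gamma_b(x),\gamma_b(y))
\]
defines a section of the flat bundle over $U$ with fiber $M\times M$ and monodromy $\mu\times\mu$. The diagonals of the fibers form a closed submanifold $\Delta$ of codimension $3$. By strictness, $G^{-1}(\Delta)$ is the set of all reversals in the family. This set is compact, because the conditions \eqref{eq: reversal} are closed and \eqref{eq: lag} bounds $y-x$.

If $\dim B=1$ and there are no reversals over $\partial B$, we can therefore define the \emph{parity} of the family as the mod $2$ intersection number of $G$ with $\Delta$. It depends only on $G$ near the reversals. A family without reversals is even.

\begin{lemma}\label{lem: parity}
Let $B$ be a rectangle or an annulus, and suppose there are no reversals over the corners of $B$. Then the parities of the edges, or of the two boundary circles, add up to zero.
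\end{lemma}

\begin{proof}
Perturb $G$ on a compact neighborhood of $G^{-1}(\Delta)$ that avoids the corners, so that $G$ and $G|_{\partial U}$ become transverse to $\Delta$. Since $\dim U=4$, the new preimage of $\Delta$ is a compact $1$-manifold. Its boundary, which is its part over $\partial B$, has an even number of points.
\end{proof}

\section{The construction of non-isotopic forms}

We first build a model diffeomorphism, taking $M=\RR^3$ and $\mu=\id$. Fix a unit vector $e\in\RR^3$.

\begin{lemma}\label{lem: model}
For each $n\ge4$ there are radii $0<r_0<r_1$ and a diffeomorphism $\Phi$ of $\RR\times\RR^3$ with the following properties.
\begin{enumerate}
\item $\Phi$ commutes with $(u,z)\mapsto(u+1,z)$ and is supported in $\{r_0<|z|<r_1\}$.
\item The family of periodic lines $x\mapsto\Phi(x,re)$, $r\in[r_0,r_1]$, is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(\alpha,\beta)\in\RR^2$ consider the curve $(h,\gamma)$ given by
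\begin{equation}\label{eq: curves}
h(x)=x+\tfrac{\alpha}{2}\cos2\pi x,\qquad
\gamma(x)=(\alpha\sin2\pi x,\ \alpha\sin4\pi x,\ \beta\cos2\pi x).
\end{equation}
All these curves are immersed: $h'=1$ if $\alpha=0$, and $\gamma'$ never vanishes if $\alpha\ne0$. Let $c_s=(h_s,\gamma_s)$, $s\in[0,1]$, be the loop
\[
\alpha=(n+1)\sin^2\pi s,\qquad \beta=\sin2\pi s.
\]
It begins and ends at the axis $x\mapsto(x,0)$.

We claim that $\{c_s\}$ is an odd family of periodic lines. Suppose that $0<s<1$, $x<y$ and $\gamma_s(x)=\gamma_s(y)$. If $y-x\in\ZZ$, then $h_s(y)>h_s(x)$. Otherwise $\sin2\pi x=\sin2\pi y$ while $\cos2\pi x\neq\cos2\pi y$. The second coordinate of $\gamma_s$ then forces $\sin2\pi x=0$, and the third forces $\beta=0$. Thus $s=\frac12$, $\{x,y\}\equiv\{0,\frac12\}$ modulo $\ZZ$, and
\[
h_s(y)-h_s(x)=\begin{cases}y-x-(n+1)&\text{if }x\in\ZZ,\\ y-x+(n+1)&\text{if }y\in\ZZ.\end{cases}
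\]
This number lies in $\frac12+\ZZ$ and so is nonzero. Hence every $c_s$ is injective, and the only reversal in the loop is
\[
(s,x,y)=(\tfrac12,\,0,\,n+\tfrac12).
\]
There the derivatives of $\gamma_s(x)-\gamma_s(y)$ in $s$, $x$ and $y$ are nonzero multiples of $(0,0,1)$, $(1,2,0)$ and $(1,-2,0)$. The intersection is transverse, and the claim follows.

The normal spaces of the immersions \eqref{eq: curves} form a vector bundle over $\RR^2\times S^1$, where $S^1=\RR/\ZZ$. The standard normal frame of the axis trivializes it over the deformation retract $\{0\}\times S^1$, and so extends to a global frame. Along the loop, this gives normal frames $N_s(x):\RR^3\to\RR^4$ of $c_s$ that are periodic in $x$ and standard for $s=0,1$. For small $r_0$, the maps
\[
E_s(x,z)=c_s(x)+N_s(x)z,\qquad |z|\le2r_0,
\]
induce a loop of embeddings $S^1\times D^3\to S^1\times\RR^3$ based at the inclusion. Extend it to a compactly supported ambient isotopy, and lift this to an isotopy $\Phi_s$ of $\RR\times\RR^3$ with $\Phi_0=\id$. Then $\Phi_s=E_s$ for $|z|\le2r_0$. If $r_1$ is large, $\Phi_s=\id$ for $|z|\ge r_1/2$. So $\Phi=\Phi_1$ satisfies (1).

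For (2), apply Lemma \ref{lem: parity} to the rectangle of periodic lines
\[
x\mapsto\Phi_s(x,re),\qquad (s,r)\in[0,1]\times[0,r_1].
\]
The line is $x\mapsto(x,re)$, and has no reversal, if $s=0$, if $r=r_1$, or if $s=1$ and $r\le r_0$. The edge $r=0$ is the odd family $\{c_s\}$. Hence the remaining part of the boundary, $\{1\}\times[r_0,r_1]$, is odd.
\end{proof}

To place the model in $X$, we fix a regular cover $\widehat\Sigma=\RR\times T$ of $\Sigma$ with coordinates $(u,t)$, whose deck group $\Gamma$ contains $\tau(u,t)=(u+1,t)$. We also fix a strip $A=\RR\times K$, with $K\subset T$ a closed interval, such that the annulus $A/\langle\tau\rangle$ embeds in $\Sigma$. These choices do not depend on $n$.
\begin{itemize}
\item If $g(\Sigma)=1$, write $\Sigma=\RR^2/\ZZ^2$ with its flat metric. Take $T=\RR/\ZZ$, $\Gamma=\langle\tau\rangle$ and $K=[0,\frac12]$.
\item If $g(\Sigma)>1$, choose a hyperbolic metric and a simple closed geodesic, of length $\ell$. Let $\widehat\Sigma$ be the upper half-plane, with the imaginary axis covering this geodesic. Write its points as $e^{\ell u+it}$, with $t\in T=(0,\pi)$. Let $A$ be the closed $\epsilon$-neighborhood of the axis, for a small $\epsilon<\ell/2$.
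\end{itemize}
In the first case $|du|=1$. In the second,
\begin{equation}\label{eq: du}
|du|=\frac{\sin t}{\ell}=\frac1{\ell\cosh\rho},
\end{equation}
where $\rho$ is the distance to the axis. So $u$ is Lipschitz in both cases.

\begin{lemma}\label{lem: strips}
On each $\Gamma$-translate of $A$ other than $A$, the function $u$ varies by less than $2$.
\end{lemma}

\begin{proof}
Such translates exist only if $g(\Sigma)>1$. The core of one is a geodesic at positive distance from the axis. Up to reflection in the axis, it is a semicircle with endpoints $0<\xi<\xi'$. It covers a simple geodesic, so it does not cross its image under $\tau$, and therefore $\xi'\le e^\ell\xi$. Thus $u$ varies by at most $1$ on the core, and by at most $1+2\epsilon/\ell<2$ on the strip.
\end{proof}

Let $\hat p:\widehat X\to\widehat\Sigma$ be the pullback of $p$. We can trivialize it so that
\[
\widehat X=\RR\times M,\qquad M=T\times S^2,\qquad \tau(u,m)=(u+1,\mu(m)),
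\]
where $\mu(t,v)=(t,R_tv)$, each $R_t$ is a rotation about $e$, and $R_t=\id$ for $t\in K$. For the twisted bundle over $T^2$, let $R_t$ make one full turn outside $K$. In all other cases the bundle is trivial over $\widehat\Sigma/\langle\tau\rangle$, and we take $\mu=\id$.

Identify $K\times S^2$ with the shell $\{r_0\le|z|\le r_1\}$ by $(t,v)\mapsto r(t)v$, where $r:K\to[r_0,r_1]$ is an affine bijection. The map $\Phi$ of Lemma \ref{lem: model} becomes a diffeomorphism of $A\times S^2$ that commutes with $\tau$ and is the identity near the boundary. Extend it $\Gamma$-equivariantly over the translates of $A$, and by the identity elsewhere. The resulting diffeomorphism $\hat f_n$ of $\widehat X$ descends to a diffeomorphism
\[
f_n:X\to X.
\]
Linear interpolation in $A=\RR\times K$ shows that $p\circ f_n$ is homotopic to $p$. Moreover $f_n$ preserves the orientation and fixes a fiber pointwise. So it sends $F$ to $F$ and $S$ to some $S+kF$, and $(S+kF)^2=S^2$ gives $k=0$. Hence $f_n^*a=a$.

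Any map $q:X\to\Sigma$ homotopic to $p$ has a $\Gamma$-equivariant lift $\hat q:\widehat X\to\widehat\Sigma$. Define the \emph{width} of $q$ by
\[
w(q)=\sup\delta-\inf\delta,\qquad\text{where }\ \delta=u\circ\hat q-u\circ\hat p.
\]
The distance from $\hat q$ to $\hat p$ is a $\Gamma$-invariant function, hence bounded. Since $u$ is Lipschitz, $w(q)$ is finite. Two equivariant lifts differ by a central element of $\Gamma$, which is trivial if $g(\Sigma)>1$ and changes $\delta$ by a constant if $g(\Sigma)=1$. So $w(q)$ depends only on $q$.

\begin{proposition}\label{prop: width}
If $f$ is a diffeomorphism isotopic to $f_n$, then $w(p\circ f)\ge n$.
\end{proposition}

\begin{proof}
Lift an isotopy from $f_n$ to $f$ to a $\Gamma$-equivariant isotopy $H_s$ of $\widehat X$ with $H_0=\hat f_n$. Put $\delta_s=u\circ\hat p\circ H_s-u\circ\hat p$. Since $\mu$ fixes the points $(t,e)$, the curves
\[
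c_{s,t}(x)=H_s(x,t,e)
\]
are periodic lines in $\RR\times M$, with first coordinate $x+\delta_s(x,t,e)$. By \eqref{eq: lag}, a reversal $(x,y)$ of $c_{s,t}$ satisfies
\begin{equation}\label{eq: gap}
\delta_s(x,t,e)-\delta_s(y,t,e)\ge n\ge4.
\end{equation}
In particular, $c_{s,t}$ has no reversal if $|\delta_s(\cdot,t,e)|<2$.

If $g(\Sigma)=1$, let $T'=T$. If $g(\Sigma)>1$, the distance from $\hat p\circ H_s$ to $\hat p$ is at most some $D$ independent of $s$. By \eqref{eq: du}, we have $|\delta_s|\le D/(\ell\cosh(\rho-D))$ over points at distance $\rho\ge D$ from the axis. So we can choose a compact interval $T'$ with $K\subset T'\subset T$ such that $|\delta_s|<2$ for all $s$ whenever $t\in\partial T'$. In either case, $[0,1]\times T'$ is an annulus or a rectangle with no reversals over $[0,1]\times\partial T'$.

Consider the family over $\{0\}\times T'$. For $t\notin K$, the point $(x,t,e)$ is either fixed by $\hat f_n$ or lies over another translate of $A$, whose preimage $\hat f_n$ preserves. By Lemma \ref{lem: strips}, $|\delta_0|<2$ there, so these lines have no reversals. For $t\in K$ we have the family of Lemma \ref{lem: model}(2). Its reversals occur inside the open shell, so its parity is the same in $M$ as in $\RR^3$. Thus the family over $\{0\}\times T'$ is odd.

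By Lemma \ref{lem: parity}, the family over $\{1\}\times T'$ is odd too. It therefore has a reversal, and \eqref{eq: gap} gives $w(p\circ f)\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $\omega$ from Lemma \ref{lem: form}, and for $n\ge4$ set
\[
\omega_n=f_n^*\omega\in\cS_a.
\]
The ruling $p\circ f_n$ is homotopic to $p$ and has $\omega_n$-symplectic fibers. Suppose $\omega_k$ and $\omega_n$ lie in the same component of $\cS_a$. As $\cS_a$ is open in an affine space of closed forms, they are joined by a smooth path. Proposition \ref{prop: rulings} gives $\psi\in\Diff_0(X)$ with $p\circ f_k=p\circ f_n\circ\psi$. By Proposition \ref{prop: width},
\[
n\le w(p\circ f_n\circ\psi)=w(p\circ f_k)<\infty.
\]
So the component of $\omega_k$ contains $\omega_n$ for only finitely many $n$. This holds for every $k$, and hence $\cS_a$ has infinitely many components.
\end{proof}

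\begin{thebibliography}{LWXZ25}

\bibitem[BG19]{BG} R. Budney and D. Gabai, \emph{Knotted $3$-balls in $S^4$}, arXiv:1912.09029.

\bibitem[Cha26]{Cha} J. C. Cha, \emph{A homological approach to Dax invariants}, arXiv:2610.30837.

\bibitem[Dax72]{Dax} J.-P. Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 303--377.

\bibitem[FGHK24]{FGHK} E. Fern\'andez, D. T. Gay, D. Hartman and D. Kosanovi\'c, \emph{Grasper families of spheres in $S^2\times D^2$ and barbell diffeomorphisms of $S^1\times S^2\times I$}, arXiv:2412.07467.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Gab21]{Gab} D. Gabai, \emph{Self-referential discs and the light bulb lemma}, Comment. Math. Helv. \textbf{96} (2021), 483--513.

\bibitem[Gro85]{Gro} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

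\bibitem[HLS97]{HLS} H. Hofer, V. Lizan and J.-C. Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.

\bibitem[KT24]{KT} D. Kosanovi\'c and P. Teichner, \emph{A space level light bulb theorem in all dimensions}, Comment. Math. Helv. \textbf{99} (2024).

\bibitem[LM96]{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic $4$-manifolds}, Math. Res. Lett. \textbf{3} (1996), 769--778.

\bibitem[LW25]{LW} J. Lin and W. Wu, \emph{Infinite connected components of the space of symplectic forms on ruled surfaces}, arXiv:2507.14636.

\bibitem[LWXZ25]{LWXZ} J. Lin, W. Wu, Y. Xie and B. Zhang, \emph{Dax invariants, light bulbs, and isotopies of symplectic structures}, arXiv:2501.16083.

\bibitem[LZ26]{LZ} H. Lou and S. Zhang, \emph{Infinitely many nonisotopic symplectic forms on the four-torus}, arXiv:2612.10462.

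\bibitem[McD87]{McEx} D. McDuff, \emph{Examples of symplectic structures}, Invent. Math. \textbf{89} (1987), 13--36.

\bibitem[McD90]{McRuled} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem[McD00]{McACS} D. McDuff, \emph{Symplectomorphism groups and almost complex structures}, arXiv:math/0010274.

\bibitem[MS12]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem[Sal13]{Sal} D. Salamon, \emph{Uniqueness of symplectic structures}, Acta Math. Vietnam. \textbf{38} (2013), 123--144.

\bibitem[Sma59]{Sma} S. Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[Wen18]{Wen} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Mathematics 2216, Springer, 2018.

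\bibitem[You26]{You} Q. You, \emph{On the Dax invariants of $S^2$-bundles over surfaces}, arXiv:2607.04695.

\end{thebibliography}

\end{document}
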